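\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Kb}{\overline{K}}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title{Exceptional Liouvillian integrable vector fields:\\ A short proof by monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Christopher, Pantazi and Walcher found rational vector fields on $\C^3$ that have Liouvillian first integrals, but none that comes from a one-form with rational coefficients. We give a short proof of their theorem, for all of their dihedral and Platonic systems. It rests on one observation: the return maps of a transversal plane include two independent translations. We also shorten the classification of such vector fields, and settle the octahedral case that was left open there.\\
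MSC (2020): 34M15, 34M35, 12H05, 12F10.\\
Key words: Liouvillian first integral, differential form, monodromy, affine group, hypergeometric equation.
\end{abstract}

\section{Introduction}

This note concerns Liouvillian integrability of rational vector fields on $\C^n$. For $n=2$, Singer \cite{Singer} showed that a Liouvillian first integral, if there is one, can be produced by two quadratures from one-forms over the rational function field $K$. Aziz et al.\ \cite{ACPW} proved this for all $n$, with $K$ replaced by a finite extension; see Casale \cite{Casale} and Kumbhakar et al.\ \cite{KSS} for Galois theoretic approaches. A vector field for which the extension cannot be avoided is called exceptional. The main result of Christopher, Pantazi and Walcher \cite{CPW} is that certain explicit three dimensional systems, built from hypergeometric equations with finite monodromy, are exceptional. Their proof is the only one we know. It first shows that a certain integral is transcendental, using the Picard-Vessiot group of a third order equation. It then turns a hypothetical rational one-form into two independent rational first integrals, and reaches a contradiction by means of resultants.

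Our purpose is to prove the same result (Theorem \ref{main}) without these three stages. We follow the trajectories around the singular points. This gives a group of affine maps of a plane, with finite irreducible linear part and no fixed point. Such a group contains two independent translations, so there is no rational first integral at all. A rational one-form would then single out an invariant line of the linear part, which is impossible.

The systems and their first integrals are taken from \cite{CPW}, as is the idea of comparing coefficients in Lemma \ref{coeff}. Obstructing first integrals by monodromy is a familiar method, associated above all with Ziglin \cite{Ziglin}, and \.Zo{\l}\k{a}dek \cite{Zoladek} used monodromy in connection with Singer's theorem. The alternative between a fixed point and many translations is an elementary version of a known fact about Galois groups of inhomogeneous linear equations; see \cite{BS,Bertrand}. No result of these papers is needed for the proof.

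After two preliminary lemmas, we rederive in Section \ref{structure} the classification of exceptional vector fields from \cite{CPW}. Section \ref{construction} contains the proof of the main theorem, which uses only the two lemmas and classical facts on the hypergeometric equation. It can be read without Section \ref{structure}.

\section{Background and the problem}

Let $K=\C(x_1,\ldots,x_n)$, with algebraic closure $\Kb$. The partial derivatives extend uniquely to $\Kb$ and commute with $\Gal(\Kb:K)$. For $K\subseteq F\subseteq\Kb$ we write $F'$ for the one-forms $\sum a_i\,dx_i$ with all $a_i\in F$. Automorphisms act on the coefficients $a_i$.

Let $\X\neq0$ be a rational vector field. A {\it first integral} is a nonconstant function $\phi$ with $\X\phi=0$. It is {\it Liouvillian} if it can be reached from $K$, without new constants, by finitely many adjunctions of algebraic elements, primitives of closed one-forms, and exponentials of such primitives.

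\begin{definition}
Let $\I$ be the set of nonzero $\omega\in\Kb'$ such that, for some $\alpha\in\Kb'$,
\begin{equation}\label{setup}
\omega(\X)=0,\qquad d\omega=\alpha\wedge\omega,\qquad d\alpha=0.
\end{equation}
We call $\X$ {\it exceptional} if $\I\neq\emptyset$ and $\I\cap K'=\emptyset$.
\end{definition}

In \cite{CPW} the first condition is written $\omega\wedge\Omega=0$, where $\Omega$ is the $(n-1)$-form associated with $\X$. If \eqref{setup} holds, then $\int e^{-\int\alpha}\omega$ is a Liouvillian first integral. Conversely, by \cite{ACPW}, a vector field with a Liouvillian first integral has $\I\neq\emptyset$. This converse motivates the definition, but we will not use it. We note three immediate facts.
\begin{itemize}
\item If $(\omega,\alpha)$ satisfies \eqref{setup}, then so does $(\ell\omega,\,\alpha+d\ell/\ell)$ for every $\ell\in\Kb^*$.
\item If $\omega\in\I\cap F'$, one may take $\alpha\in F'$, by averaging its conjugates over $F$.
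\item If $\Gal(\Kb:F)$ maps $\omega\in\I$ to multiples of $\omega$, then $\I\cap F'\neq\emptyset$: divide $\omega$ by one of its nonzero coefficients.
\end{itemize}
Following \cite{CPW}, we address two questions.
\begin{enumerate}
\item Do exceptional vector fields exist?
\item For an exceptional vector field, which extensions $F$ satisfy $\I\cap F'\neq\emptyset$?
\end{enumerate}

\section{Preliminaries}

\begin{lemma}\label{coeff}
Assume that $\X$ has no rational first integral.
\begin{enumerate}[(a)]
\item If $a\in\Kb$ and $\X a=0$, then $a\in\C$.
\item Let $\omega_j,\alpha_j\in\Kb'$ satisfy $\omega_j(\X)=0$ and $d\omega_j=\alpha_j\wedge\omega_j$ for $0\le j\le m$. Suppose that $\omega_1,\ldots,\omega_m$ are linearly independent over $\Kb$, and that $\omega_0=\sum_{j=1}^m a_j\omega_j$ with $a_j\in\Kb$. Then
\begin{equation}\label{logder}
\X a_j=a_j\cdot(\alpha_0-\alpha_j)(\X),\qquad 1\le j\le m.
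\end{equation}
If $\alpha_1=\cdots=\alpha_m$, then $\omega_0$ is a $\Kb$-multiple of a $\C$-linear combination of $\omega_1,\ldots,\omega_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The conjugates of $a$ are annihilated by $\X$, hence so are the coefficients of its minimal polynomial over $K$. These are therefore constant.

(b) Contract $\alpha_0\wedge\omega_0=\sum(da_j+a_j\alpha_j)\wedge\omega_j$ with $\X$ and compare the coefficients of $\omega_j$. This gives \eqref{logder}. If $\alpha_1=\cdots=\alpha_m$, it follows that $\X(a_i/a_j)=0$ whenever $a_j\neq0$, and (a) applies.
\end{proof}

A linear group is {\it irreducible} if it has no proper nonzero invariant subspace.

\begin{lemma}\label{affine}
Let $\Gamma$ be a group of affine maps of $\C^m$ with no common fixed point, whose linear parts form a finite irreducible group $G$. Then every $\Gamma$-invariant rational function $\phi$ is constant.
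\end{lemma}
\begin{proof}
Let $T$ be the set of vectors $v$ such that translation by $v$ lies in $\Gamma$. If $T=\{0\}$, then $\Gamma\cong G$ is finite and fixes the barycenter of any orbit. So $T\neq\{0\}$. Conjugation in $\Gamma$ shows that $T$ is $G$-invariant, hence $T$ spans $\C^m$. For $v\in T$ and any point $p$ where $\phi$ is defined, the rational function $t\mapsto\phi(p+tv)$ has period $1$, so it is constant. Thus the derivative of $\phi$ vanishes in a spanning set of directions.
\end{proof}

\section{The structure of $\I$}\label{structure}

Throughout this section $\X$ is exceptional. In particular it has no rational first integral $\phi$, since $d\phi$ would lie in $\I\cap K'$. The following decomposition into blocks is due to \cite{CPW}, Section 4. Working over $\Kb$ lets us treat all cases together.

\begin{proposition}\label{blocks}
There is a Galois orbit $\alpha_1,\ldots,\alpha_r$ of closed forms in $\Kb'$ such that the $\C$-vector spaces
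\[
W_k=\{\omega\in\Kb';\ \omega(\X)=0,\ d\omega=\alpha_k\wedge\omega\}
\]
have a common dimension $s$, with $2\le rs\le n-1$, and the following hold.
\begin{enumerate}[(a)]
\item Bases of $W_1,\ldots,W_r$ are, taken together, linearly independent over $\Kb$.
\item The coefficients of the forms in $W=\bigoplus W_k$ generate a finite Galois extension $L$ of $K$. Its group acts faithfully on $W\cong\C^{rs}$ and permutes the $W_k$ transitively.
\item If $s=1$, there are an extension $F$ of degree $r$ and a form in $\I\cap F'$ whose $r$ conjugates are linearly independent over $\Kb$.
\end{enumerate}
If $\I$ contains a closed form, one may take $r=1$ and $\alpha_1=0$.
\end{proposition}
\begin{proof}
Write $\beta\sim\gamma$ if $\beta-\gamma=d\ell/\ell$ for some $\ell\in\Kb^*$. If $\I$ contains a closed form, let $\alpha_1=0$. Otherwise take $\omega\neq0$ and $\alpha$ as in \eqref{setup}, and let $\alpha_1$ be the mean of those conjugates of $\alpha$ that are equivalent to $\alpha$. Since $\Kb$ contains all roots of its elements, $\alpha_1\sim\alpha$. So $W_1$ contains a nonzero multiple of $\omega$. An automorphism $\sigma$ with $\sigma(\alpha_1)\sim\alpha_1$ permutes the forms that were averaged, hence fixes $\alpha_1$. In both cases, then, $W_1\neq0$ and the distinct conjugates $\alpha_1,\ldots,\alpha_r$ are pairwise inequivalent.

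Suppose that (a) fails, and take a minimal relation $\omega_0=\sum a_j\omega_j$ among basis elements $\omega_j\in W_{k_j}$. By \eqref{logder}, the closed form $da_j/a_j+\alpha_{k_j}-\alpha_{k_0}$ vanishes on $\X$. If $\I$ contains no closed form, this form is zero, so $k_j=k_0$. In the other case $k_j=k_0$ because $r=1$. Now \eqref{logder} and Lemma \ref{coeff}(a) give $a_j\in\C$, which is impossible for members of a basis of $W_{k_0}$.

The group $\Gal(\Kb:K)$ acts $\C$-linearly and permutes the $W_k$ as it permutes the $\alpha_k$. So the $W_k$ have a common dimension $s$, and $rs\le n-1$ by (a). Part (b) follows. If $s=1$, the stabilizer of the line $W_1$ has index $r$. Dividing a generator of $W_1$ by a nonzero coefficient gives a form over the fixed field $F$ of this stabilizer. This proves (c), and $r\ge2$ in that case because $\X$ is exceptional.
\end{proof}

\begin{remark}
In \cite{CPW}, Proposition 2, the extension of degree $r$ is also stated to be Galois. This is automatic for $n=3$. For $r\geq3$, transitivity of the permutation action does not imply it, and we do not claim it.
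\end{remark}

\subsection{The case of dimension three}

\begin{proposition}\label{types}
For $n=3$, at least one of the following holds.
\begin{itemize}
\item[(E1)] There are a quadratic extension $F$ and forms $0\neq\omega\in F'$, $\alpha\in F'\setminus K'$ that satisfy \eqref{setup}.
\item[(E2)] There are a finite Galois extension $L$, a form $\alpha\in K'$, and two $\Kb$-independent solutions $\omega_1,\omega_2\in L'$ of \eqref{setup}, such that $\Gal(L:K)$ acts faithfully on $W=\C\omega_1+\C\omega_2$.
\end{itemize}
For (E1) it suffices that $\I\cap F'\neq\emptyset$ for some quadratic extension $F$. In (E2) one can arrange that the group acts through $SL(2,\C)$, with the same image in $PGL(2,\C)$.
\end{proposition}
\begin{proof}
Let $F$ be quadratic, let $\omega\in\I\cap F'$ have conjugate $\bar\omega$, and choose $\alpha\in F'$. If $\alpha\in K'$, then either $\omega+\bar\omega\in\I\cap K'$ or $\bar\omega=-\omega$. Both give $\I\cap K'\neq\emptyset$. So $\alpha\notin K'$, and (E1) holds.

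In Proposition \ref{blocks} we have $rs=2$. Thus $s=1$ gives (E1), and $r=1$ gives (E2). Finally, let $\Delta$ be a nonzero coefficient of $\omega_1\wedge\omega_2$. Then $\sigma(\Delta)=\det(\sigma|_W)\,\Delta$ for every automorphism $\sigma$, so $d\Delta/\Delta\in K'$. As in \cite{CPW}, replace $W$ by $\Delta^{-1/2}W$, $\alpha$ by $\alpha-d\Delta/(2\Delta)$, and $L$ by the field generated by the new coefficients. This divides each matrix by a square root of its determinant.
\end{proof}

For type (E2) the second question has a complete answer. Recall that a finite subgroup of $PGL(2,\C)$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$, and that it fixes a point of the projective line exactly when it is cyclic.

\begin{proposition}\label{degree}
In case (E2), let $\overline G$ be the image of $\Gal(\Kb:K)$ in $PGL(W)$. Then $\I\cap F'\neq\emptyset$ if and only if $\Gal(\Kb:F)$ has cyclic image in $\overline G$. Hence $\overline G$ is dihedral, $A_4$, $S_4$ or $A_5$, and the least degree of such an $F$ is $2$, $4$, $6$ or $12$, respectively. In particular, (E1) holds exactly when $\overline G$ is dihedral.
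\end{proposition}
\begin{proof}
The forms $\omega_1,\omega_2$ span the annihilator of $\X$. By Lemma \ref{coeff}, $\I$ therefore consists of the nonzero $\Kb$-multiples of elements of $W$. Elements of $W$ that are proportional over $\Kb$ are proportional over $\C$. So $\I\cap F'\neq\emptyset$ if and only if $\Gal(\Kb:F)$ preserves a line in $W$, that is, has cyclic image. For $F=K$ this is excluded. The four numbers are the least indices of cyclic subgroups.
\end{proof}

The last assertion includes the case $\overline G=S_4$, left open in \cite{CPW}, Remark 6.

\section{Exceptional vector fields in dimension three}\label{construction}

\subsection{The construction and the main theorem}

Let $K=\C(x,y,z)$; a prime on a function denotes $d/dx$. Let $(m_0,m_1,m_\infty)$ be a permutation of $(2,2,N)$ with $N\ge2$, or of $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. Put
\[
q(x)=\frac14\left(\frac{A}{x^2}+\frac{B}{x(x-1)}+\frac{C}{(x-1)^2}\right),
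\]
where $A=1-m_0^{-2}$, $C=1-m_1^{-2}$ and $A+B+C=1-m_\infty^{-2}$. We use two classical properties of the hypergeometric equation
\begin{equation}\label{hom}
h''+qh=0.
\end{equation}
\begin{itemize}
\item[(H1)] Its singular points $i=0,1,\infty$ are regular. Near $i$ there is a basis of solutions asymptotic to the powers $\frac12\pm\frac1{2m_i}$ of $x$, $x-1$ and $x$, respectively. These exponents lie in $(0,1)$. So, on slit neighborhoods, all solutions are bounded near $0$ and $1$, and are $O(|x|)$ near $\infty$.
\item[(H2)] (Schwarz \cite{Schwarz}; see also \cite{Matsuda}.) All solutions are algebraic. The monodromy group $G\subset SL(2,\C)$ is finite, and its projective image is dihedral of order $2N$, $A_4$, $S_4$ or $A_5$, respectively. In particular $G$ is irreducible.
\end{itemize}

\begin{theorem}\label{main}
The vector field $\X$ of the system
\begin{equation}\label{sys}
\dot x=1,\qquad \dot y=q(x)z-1,\qquad \dot z=-y
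\end{equation}
is exceptional. More precisely, $\I$ contains two independent closed forms, so $\X$ is Liouvillian integrable, but no nonzero $\omega\in K'$ satisfies $\omega(\X)=0$ and $\omega\wedge d\omega=0$.
\end{theorem}

\begin{proof}[Beginning of the proof]
For a solution $h$ of \eqref{hom}, consider the closed form
\begin{equation}\label{omegah}
\omega_h=d(yh+zh')+h\,dx=(h+yh'-qzh)\,dx+h\,dy+h'\,dz.
\end{equation}
It lies in $\Kb'$, depends linearly on $h$, and satisfies $\omega_h(\X)=0$. Fix solutions $f,g$ with $fg'-gf'=1$. Then $\omega_f,\omega_g\in\I$ are independent, so they form a $\Kb$-basis of the annihilator of $\X$. Their primitives are Liouvillian first integrals. The negative assertion is proved in the next three steps.
\renewcommand{\qedsymbol}{}
\end{proof}

\subsubsection{No trajectory is single-valued.}\label{step1}

Parametrized by $x$, the trajectories of \eqref{sys} are the curves $(x,-\xi',\xi)$ with
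\begin{equation}\label{inhom}
\xi''+q\xi=1.
\end{equation}
By variation of constants, $\xi=g\int f\,dx-f\int g\,dx$ for suitable primitives. By (H1), $\xi$ is bounded near $0$ and $1$, and is $O(|x|^3)$ near $\infty$. If $\xi$ is single-valued on $\C\setminus\{0,1\}$, it is therefore a polynomial of degree at most three. Then $q\xi=1-\xi''$ is a polynomial as well. Since $q$ has double poles at $0$ and $1$, the quartic $x^2(x-1)^2$ divides $\xi$. Hence $\xi=0$, which does not solve \eqref{inhom}.

\subsubsection{There is no rational first integral.}\label{step2}

Let $\X\phi=0$, where $\phi=P/Q$ with polynomials $P,Q$. Choose $x_0\neq0,1$ such that $Q$ does not vanish identically on the plane $x=x_0$. Continue the trajectories along loops in $\C\setminus\{0,1\}$ based at $x_0$. Since \eqref{sys} is affine in $(y,z)$, the return maps form a group $\Gamma$ of affine maps of this plane. The difference of two solutions of \eqref{inhom} solves \eqref{hom}, so the group of linear parts is $G$. By \ref{step1}, $\Gamma$ has no fixed point.

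If $Q\neq0$ and $\phi=c$ at a point of the plane, then $P-cQ$ vanishes on the trajectory through that point, hence on all its continuations. So the restriction of $\phi$ to the plane is $\Gamma$-invariant. By (H2) and Lemma \ref{affine} it is constant. The trajectories through the plane fill an open set, so $\phi$ is constant.

\subsubsection{There is no rational integrable one-form.}\label{step3}

Let $0\neq\omega\in K'$ satisfy $\omega(\X)=0$ and $\omega\wedge d\omega=0$. The latter means that $d\omega=\alpha\wedge\omega$ for some $\alpha\in K'$. By \ref{step2} we may apply Lemma \ref{coeff}(b) to $\omega$ and the closed forms $\omega_f,\omega_g$. Thus $\omega$ is a multiple of $\omega_h$ for some solution $h\neq0$ of \eqref{hom}. By \eqref{omegah}, $h'/h$ is the quotient of two coefficients of $\omega$, so it is rational. Then monodromy preserves the line $\C h$, contrary to (H2). This proves Theorem \ref{main}.\qed

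\begin{remark}
Equation \eqref{inhom} also occurs in \cite{CPW}, Subsection 5.2.1, where rational solutions are excluded by looking at their leading term at $0$. That comparison does not cover a leading term of order two, which can balance the right-hand side. The count in \ref{step1} includes this case.
\end{remark}

\subsection{Minimal extensions and examples}

The vector field \eqref{sys} is of type (E2), with $\alpha=0$, $W=\C\omega_f+\C\omega_g$ and $L=K(f,g)$. Here $\Gal(L:K)=G$, since the Galois group of a field of algebraic functions of $x$ is its monodromy group. By Proposition \ref{degree}, the dihedral systems are also of type (E1). The Platonic systems are not: they require extensions of degree $4$, $6$ and $12$. So both types occur.

\begin{example}
Take $(m_0,m_1,m_\infty)=(2,2,N)$ and put $k=x(x-1)$. Then
\[
q=\frac{3}{16k^2}+\frac{1-N^{-2}}{4k},\qquad
u_\pm=\frac{2x-1}{4k}\pm\frac{1}{2N\sqrt k}
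\]
satisfy $u_\pm'+u_\pm^2+q=0$. The $u_\pm$ are the logarithmic derivatives of the solutions $h_\pm=k^{1/4}(\sqrt x+\sqrt{x-1})^{\pm1/N}$ of \eqref{hom}. So \eqref{setup} holds over $K(\sqrt k)$, with
\[
\omega=(1+yu_\pm-qz)\,dx+dy+u_\pm\,dz,\qquad \alpha=-u_\pm\,dx.
\]
For $N=3$ this is the example given in \cite{CPW}.
\end{example}

\begin{example}
The same proof gives exceptional vector fields in every dimension $n\ge3$. Let $t_1,\ldots,t_n$ be the roots of $t^n-t=x$, and let $U=(t_j^i-t_n^i)_{1\le i,j\le n-1}$. This matrix is invertible by Vandermonde's formula. The polynomial $t^n-t$ has simple critical points with distinct critical values, so its monodromy group is $S_n$. This group acts on the span of the columns of $U$ by the standard representation, which is irreducible, and $M=(dU/dx)\,U^{-1}$ is rational. Choose a point $c$ where $U$ is holomorphic and invertible, and a vector $0\neq e\in\C^{n-1}$. Consider
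\[
\dot x=1,\qquad \dot Y=M(x)Y+\frac{e}{x-c}.
\]
The entries of $d(U^{-1}Y)-U^{-1}e\,dx/(x-c)$ are $n-1$ independent closed forms in $\I$. The return map of a small loop around $c$ is a nonzero translation, so $\Gamma$ has no fixed point. As in \ref{step2}, there is no rational first integral. By Lemma \ref{coeff}, the $dY$-part of a form in $\I\cap K'$ would be proportional to $vU^{-1}dY$ for a constant row $v\neq0$. Then $\C v$ would be an invariant line of the dual representation, which is impossible.
\end{example}

\begin{thebibliography}{99}

\bibitem{ACPW} W. Aziz, C. Christopher, C. Pantazi, S. Walcher: {\it Liouvillian integrability of vector fields in higher dimensions.} arXiv:2512.15522 (2025).

\bibitem{BS} P. H. Berman, M. F. Singer: {\it Calculating the Galois group of $L_1(L_2(y))=0$, $L_1,L_2$ completely reducible operators.} J. Pure Appl. Algebra {\bf 139} (1999), 3--23.

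\bibitem{Bertrand} D. Bertrand: {\it Unipotent radicals of differential Galois groups.} Math. Ann. {\bf 321} (2001), 645--666.

\bibitem{Casale} G. Casale: {\it Liouvillian first integrals of differential equations.} Banach Center Publ. {\bf 94} (2011), 153--161.

\bibitem{CPW} C. Christopher, C. Pantazi, S. Walcher: {\it Liouvillian integrability of rational vector fields: The case of algebraic extensions.} arXiv:2512.22138 (2025).

\bibitem{KSS} P. Kumbhakar, C. Sahu, V. R. Srinivasan: {\it Liouvillian first integrals of differential equations: A Galoisian approach.} arXiv:2610.08623 (2026).

\bibitem{Matsuda} M. Matsuda: {\it Lectures on algebraic solutions of hypergeometric differential equations.} Kinokuniya, Tokyo (1985).

\bibitem{Schwarz} H. A. Schwarz: {\it Ueber diejenigen F\"alle, in welchen die Gaussische hypergeometrische Reihe eine algebraische Function ihres vierten Elementes darstellt.} J. Reine Angew. Math. {\bf 75} (1873), 292--335.

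\bibitem{Singer} M. F. Singer: {\it Liouvillian first integrals of differential equations.} Trans. Amer. Math. Soc. {\bf 333} (1992), 673--688.

\bibitem{Ziglin} S. L. Ziglin: {\it Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics I.} Funct. Anal. Appl. {\bf 16} (1982), 181--189.

\bibitem{Zoladek} H. \.Zo{\l}\k{a}dek: {\it The extended monodromy group and Liouvillian first integrals.} J. Dynam. Control Systems {\bf 4} (1998), 1--28.

\end{thebibliography}
\end{document}
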